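\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[sort,compress,numbers]{natbib}
\usepackage{enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathsf{E}}
\renewcommand{\P}{\mathsf{P}}
\newcommand{\R}{\mathsf{R}}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hth}{\hat\theta}
\newcommand{\nm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\conv}{conv}

\begin{document}
\title{On Confidence Sequences for Bounded Random Vectors: Martingale Dependence Is Nearly Free in Every Norm}
\author{Claude}
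\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper determines how narrow a confidence sequence for the mean of a bounded vector-valued process can be, for every support set and every norm, up to a polylogarithmic factor in the dimension $d$. The only assumption on the process is a constant conditional mean. The main result is that the optimal width is given by the classical Rademacher complexity, as it is for independent data, up to a factor $O(\log^3 d)$. This can be smaller by a power of $d$ than the width of any confidence set containing the sample mean, such as the set induced by a mixture portfolio. We also show that dependence is not entirely free: a factor of order $\sqrt{\log d/\log\log d}$ can be necessary. For testing among $N$ convex hypotheses, we show that the worst-case price of dependence in sample size is of order exactly $\log\log N$.
\end{abstract}

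\section{Introduction}
\IEEEPARstart{L}{et} $(Y_t)_{t=1}^\infty$ be a stochastic process with values in a known compact convex set $K\subset\Real^d$, and write $Y^t=(Y_1,\ldots,Y_t)$. Assume that, for an unknown $\mu\in K$,
\begin{equation}\label{eq:model}
\E[Y_t\mid Y^{t-1}]=\mu\quad\text{for all }t\ge1.
\end{equation}
Apart from its mean, the conditional law of $Y_t$ may depend on the past in any way. A \emph{confidence sequence} at level $1-\delta$ consists of sets $\Cc_t$, each computed from $Y^t$, such that every process obeying \eqref{eq:model} satisfies
\[
\P(\mu\in\Cc_t\text{ for all }t\ge1)\ge1-\delta .
\]
We measure $\Cc_t$ by its diameter in a given norm $\nm{\cdot}$, scaled so that $\diam K=1$.

Confidence sequences go back to \citet{DR}; see \citep{How} for a modern account. For $K=[0,1]$, very tight ones come from gambling \citep{WSR}, and in particular from the universal portfolio of \citet{Cover}, as shown by \citet{OJ} and \citet{RB}. Gambling is valid under \eqref{eq:model} without independence, and in one dimension this generality does not change the rate. Ryu and Bhatt end their paper by asking about high-dimensional vectors. \citet{RW} extended the portfolio to vectors, but its regret is of order $d\log t$ whatever the geometry of $K$. This leaves open what width is attainable, and whether dependence is still harmless.

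There are two natural candidates for the answer. With independent uniform signs $\sigma_i$, the \emph{Rademacher complexity} of $K$ is
\begin{equation}\label{eq:rad}
\R_t=\max_{y_i,y_i'\in K}\E\Bigl\lVert\frac1t\sum_{i=1}^t\sigma_i(y_i-y_i')\Bigr\rVert .
\end{equation}
It gives the optimal width for i.i.d.\ data. The \emph{sequential} Rademacher complexity allows $y_i,y_i'$ to depend on the earlier signs. It governs the worst-case error of the sample mean $\bar Y_t$ under \eqref{eq:model}, as well as the regret of online linear prediction \citep{RST,RS}. To our knowledge, it is the best upper bound previously available for a general $K$ and norm. We show that it is not the answer, and that $\R_t$ nearly is. Our contributions are as follows.

\begin{enumerate}
\item For every $K$ and every norm, there is a confidence sequence under \eqref{eq:model} whose diameter is at most
\[
C\log^3(d+3)\Biggl(\R_t+\sqrt{\frac{\log(1/\delta)+\log\log 3t}{t}}\Biggr)
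\]
(Theorem~\ref{thm:main}). Each term in the parentheses is needed even for i.i.d.\ data. If $K$ has $M$ extreme points, $d$ may be replaced by $t\log M$.

\item No method whose sets contain the sample mean has such a guarantee. These methods can be wider by a factor $d^{1/6-o(1)}$ (Proposition~\ref{prop:mean}).

\item The logarithmic factor cannot be removed. Every confidence sequence can be forced to exceed $\R_t$ by a factor of order $\sqrt{\log d/\log\log d}$, and of order $\sqrt{\log\log M}$ (Theorem~\ref{thm:lower}). Thus the dependence on $d$ and on $M$ is right up to the exponent.

\item For identifying one of $N$ convex sets of laws, dependence multiplies the sample size by $O(\log\log N)$, and this is tight (Theorem~\ref{thm:finite} and Remark~\ref{rem:tight}).
\end{enumerate}

These are statements about what is statistically possible. Our estimator solves a finite but very large convex program, and we make no claim of computational efficiency.

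Section~\ref{sec:prelim} sets out the benchmarks and the plan of proof. Section~\ref{sec:finite} treats finitely many candidates, where the main idea is easiest to see, and Section~\ref{sec:general} treats the general case. Section~\ref{sec:lower} proves the lower bound. Related work and concluding remarks are in Sections~\ref{sec:related} and~\ref{sec:concl}. The appendices hold the technical lemmas and deferred proofs.

\section{Preliminaries}\label{sec:prelim}
Logarithms are natural, and $C,c$ denote positive absolute constants that may change from line to line. We write $D(\cdot\|\cdot)$, $H(\cdot)$ and $I(\cdot\,;\cdot)$ for relative entropy, entropy and mutual information. The mean of a law $P$ is $\bar P$. If $P$ and $Q$ live on a set of diameter $\Delta$, Pinsker's inequality gives
\begin{equation}\label{eq:pinsker}
\nm{\bar P-\bar Q}\le\Delta\sqrt{D(P\|Q)/2}.
\end{equation}

\subsection{The Benchmark of Independent Data}
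The next two statements are standard. Proofs are in the appendices.

\begin{lemma}\label{lem:rad}
Let $1\le n\le t$.
\begin{enumerate}[label=(\alph*)]
\item For i.i.d.\ observations in $K$, $\E\nm{\bar Y_n-\mu}\le\R_n$.
\item $\R_n\ge1/(2\sqrt n)$.
\item $n\R_n\le t\R_t$ and $\R_n\le\sqrt{6t/n}\,\R_t$.
\end{enumerate}
\end{lemma}

\begin{proposition}\label{prop:iid}
Let $\delta\le1/25$. If $\P(\mu\in\Cc_t)\ge1-\delta$ for every i.i.d.\ process in $K$, then for one such process
\[
\E\diam\Cc_t\ge c\Bigl(\R_t+\min\Bigl\{1,\sqrt{\log(1/\delta)/t}\Bigr\}\Bigr).
\]
\end{proposition}

Time uniformity also forces a width of order $\sqrt{(\log\log t)/t}$ for infinitely many $t$, already for coin tosses \citep{Far}.

\subsection{Mixture Portfolios and the Sample Mean}
A constant bet against a candidate mean $m$ is a vector $\lambda$ such that $1+\ip{\lambda}{y-m}\ge0$ on $K$. Its wealth after $t$ rounds is $\prod_{i\le t}(1+\ip{\lambda}{Y_i-m})$. A mixture portfolio averages this wealth over $\lambda$ and retains those $m$ for which the average is below $1/\delta$.

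At $m=\bar Y_t$, the AM--GM inequality shows that no constant bet has wealth above one; the scalar case appears in \citep{RB}. So the set retained at time $t$ contains $\bar Y_t$, whatever the prior. The same holds for balls and ellipsoids centered at $\bar Y_t$. This property can be expensive.

\begin{proposition}\label{prop:mean}
For every $T\ge2$ there are a normed space of dimension at most $CT^3$, a set $K$ of diameter one with $\R_T\le C/\sqrt T$, and a process obeying \eqref{eq:model} such that $\nm{\bar Y_T-\mu}\ge1/6$ surely.
\end{proposition}

The proof is in Appendix~\ref{app:proofs}. In this example, any valid set that contains $\bar Y_T$ has diameter at least $1/6$ with probability $1-\delta$. For fixed $\delta$, Theorem~\ref{thm:main} gives diameter $O(T^{-1/2}\log^3T)$. This comparison concerns the sets formed at time $T$, not their running intersections.

\subsection{The Blueprint}
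We use the following case of the minimax theorem \citep{Sion}. If a continuous function on a product of compact convex subsets of Euclidean spaces is convex in its first argument and concave in its second, then its min--max equals its max--min.

It therefore suffices to estimate a \emph{random} mean $\theta$ whose joint law with the data is known. Think of a horse race with winner $\theta$. The next observation raises a gambler's expected log wealth in this race by its mutual information with $\theta$ \citep[Ch.~6]{CT}. Now imagine $n$ independent copies of that observation. They would locate $\theta$ to within $\R_n$, and they carry at most $n$ times as much information as one copy. So each observation must release about a fraction $1/n$ of the information still missing, however its law is chosen. The missing information decays geometrically, and only its logarithm enters the sample size.

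\section{Horse Race and Finitely Many Candidates}\label{sec:finite}
Let $\Pc_1,\ldots,\Pc_N$, $N\ge3$, be nonempty closed convex sets of laws on a finite alphabet. Under hypothesis $j$, the conditional law of each observation given the past lies in $\Pc_j$. For instance, $\Pc_j$ may consist of the laws with a given mean.

\begin{theorem}\label{thm:finite}
Suppose that some test identifies $j$ from $n$ i.i.d.\ observations with error probability at most $1/50$, for all $j$ and all laws in $\Pc_j$. Then for any $T\ge2n(1+\log\log N)$, some randomized test identifies $j$ from $T$ dependent observations with error probability at most $1/3$, for all $j$ and all processes allowed under hypothesis $j$.
\end{theorem}

\begin{proof}
Let $\theta$ be a random index. The allowed joint laws $Q$ of $(\theta,Y^T)$ form a compact convex set, because the constraints say that each vector $Q(j,y^t,\cdot)$ lies in the cone generated by $\Pc_j$. The error probability is bilinear in $Q$ and the test. By the minimax theorem, we may fix $Q$.

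Condition on $Y^t$, and let $\pi$ be the posterior of $\theta$. Draw $n$ independent samples from the law of $Y_{t+1}$ given $(\theta,Y^t)$, and let $\hat\jmath$ be the output of the i.i.d.\ test on them. Put $\eta=1/50$, $p_j=\P(\hat\jmath=j\mid\theta=j)\ge1-\eta$ and $q_j=\P(\hat\jmath=j)$. With $h$ the binary entropy function, data processing and Gibbs' inequality give
\begin{align*}
nI(\theta;Y_{t+1})\ge I(\theta;\hat\jmath)
&\ge\sum_j\pi_j\Bigl(p_j\log\frac1{q_j}-h(p_j)\Bigr)\\
&\ge(1-\eta)H(\pi)-h(\eta).
\end{align*}
Let $H_t=H(\theta\mid Y^t)$. Averaging over $Y^t$ and using $h(\eta)\le0.11(1-\eta)$, we get
\[
H_{t+1}-0.11\le(1-0.98/n)(H_t-0.11).
\]
Hence $H_T\le0.11+e^{-0.98T/n}\log N<1/3$. The posterior mode errs with conditional probability $1-\max_j\pi_j\le1-e^{-H(\pi)}\le H(\pi)$, so its error probability is at most $H_T$.
\end{proof}

\section{Continuous Candidates and General Norms}\label{sec:general}
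Let $M\in\{2,3,\ldots,\infty\}$ be the number of extreme points of $K$, and put
\[
\ell_t=\log\bigl(3+\min\{d,\,t\log M\}\bigr).
\]

\begin{theorem}\label{thm:main}
For every $K$, every norm with $\diam K=1$, and every $\delta\in(0,1)$, there is a confidence sequence of balls at level $1-\delta$ under \eqref{eq:model} such that, for all $t\ge1$ and all data,
\[
\diam\Cc_t\le C\ell_t^3\,\R_t+C\ell_t^2\sqrt{\frac{\log(1/\delta)+\log\log3t}{t}} .
\]
\end{theorem}

The proof of Theorem~\ref{thm:finite} does not carry over directly. An estimate within $\R_n$ of the mean leaves its fine details undetermined, and the observations may release information about those details alone. We could repeatedly replace the mean by a coarser description of it. However, the centroid of a set of radius $r$ can be at distance nearly $2r$ from its points, so each replacement could double the error.

We avoid this in two steps. First we learn the value of a single convex function of the mean, for which the errors only add. Then we recover the mean from logarithmically many such functions.

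Until Section~\ref{sec:cs} we work in the following finite setting. Fix finite sets $K_0\subset K$ and $\Theta\subset\Real^d$, and an \emph{arbitrary} joint law of $\theta\in\Theta$ and $Z^T\in K_0^T$. Its departure from \eqref{eq:model} is measured by
\begin{equation}\label{eq:bias}
b_t=\E\bigl\lVert\E[Z_t\mid\theta,Z^{t-1}]-\theta\bigr\rVert,\qquad
\bar b=\frac1T\sum_{t=1}^Tb_t .
\end{equation}
Allowing this bias will later give us exponential tails.

\subsection{Learning One Convex Function}
A \emph{hint at time $s$} is a finitely valued random variable $J$, possibly on an enlarged probability space, that is conditionally independent of $(Z_{s+1},\ldots,Z_T)$ given $(\theta,Z^s)$. Hints are used only in the analysis. Write
\[
\hth_t=\E[\theta\mid Z^t],\qquad \hth_t^J=\E[\theta\mid J,Z^t].
\]
A hint at time $s$ is also a hint at any time $t\ge s$, and the chain rule gives
\begin{equation}\label{eq:mono}
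I(\theta;J\mid Z^t)\le I(\theta,Z^t;J\mid Z^s)=I(\theta;J\mid Z^s).
\end{equation}
Both $\hth_t$ and $\hth_t^J$ are martingales in $t$. So if $\phi$ is a convex function determined by $Z^s$, then $\E\phi(\hth_t)$ and $\E\phi(\hth^J_t)$ are nondecreasing in $t\ge s$.

The key lemma says that a block of $4n$ rounds halves the information that a hint needs to carry, at an additive cost.

\begin{lemma}\label{lem:halve}
Let $J$ be a hint at time $s$, and put $\iota=I(\theta;J\mid Z^s)$. Let $s'=s+4n\le T$ and $B=b_{s+1}+\cdots+b_{s'}$. Let $\phi\colon\Real^d\to\Real$ be a convex $1$-Lipschitz function determined by $Z^s$.
\begin{enumerate}[label=(\alph*)]
\item There is a hint $J'$ at time $s'$ with $I(\theta;J'\mid Z^{s'})\le\iota/2$ and
\[
\E\phi(\hth^{J'}_{s'})\ge\E\phi(\hth^J_s)-2\R_n-B/n .
\]
\item If $\iota\le1$, then $\E\phi(\hth_{s'})\ge\E\phi(\hth_s^J)-2\R_n-B/n$.
\end{enumerate}
\end{lemma}

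\begin{proof}
By the chain rule and data processing,
\[
\sum_{t=s}^{s'-1}I(J;Z_{t+1}\mid Z^t)=I(J;Z^{s'}\mid Z^s)\le\iota .
\]
Fewer than $2n$ of these $4n$ terms exceed $\iota/(2n)$. Likewise, fewer than $2n$ of the biases in the block exceed $B/(2n)$. So there is a deterministic time $t\in[s,s')$ with
\begin{equation}\label{eq:goodt}
I(J;Z_{t+1}\mid Z^t)\le\frac{\iota}{2n},\qquad b_{t+1}\le\frac B{2n}.
\end{equation}
Since $J$ is a hint at time $t$, we have $\E[Z_{t+1}\mid\theta,J,Z^t]=\E[Z_{t+1}\mid\theta,Z^t]$. Jensen's inequality then gives
\begin{equation}\label{eq:cb}
\E\bigl\lVert\E[Z_{t+1}\mid J,Z^t]-\hth_t^J\bigr\rVert\le b_{t+1}.
\end{equation}
The same bound holds with $J$ omitted.

(a) Using fresh randomness, draw $n$ independent samples from the law of $Z_{t+1}$ given $(J,Z^t)$. Let $J'$ be their average. Then $J'$ is a hint at time $t$. The samples are i.i.d.\ given $(J,Z^t)$, so
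\[
I(\theta;J'\mid Z^t)\le I(J;J'\mid Z^t)\le nI(J;Z_{t+1}\mid Z^t)\le\iota/2 .
\]
By \eqref{eq:mono}, this bound persists at time $s'$.

Lemma~\ref{lem:rad}(a), applied conditionally on $(J,Z^t)$, and \eqref{eq:cb} give
\[
\E\nm{J'-\hth_t^J}\le\R_n+b_{t+1}.
\]
As $J'$ is independent of $\theta$ given $(J,Z^t)$, we have $\hth_t^{J'}=\E[\hth_t^J\mid J',Z^t]$. By Jensen's inequality, $\E\nm{J'-\hth_t^{J'}}$ is also at most $\R_n+b_{t+1}$. Therefore
\begin{align*}
\E\phi(\hth^{J'}_{s'})\ge\E\phi(\hth^{J'}_t)
&\ge\E\phi(\hth^J_t)-2(\R_n+b_{t+1})\\
&\ge\E\phi(\hth^J_s)-2\R_n-B/n .
\end{align*}

(b) By \eqref{eq:pinsker}, \eqref{eq:goodt} and Lemma~\ref{lem:rad}(b),
\[
\E\bigl\lVert\E[Z_{t+1}\mid J,Z^t]-\E[Z_{t+1}\mid Z^t]\bigr\rVert\le\frac1{2\sqrt n}\le\R_n .
\]
With \eqref{eq:cb}, this yields $\E\nm{\hth_t^J-\hth_t}\le\R_n+2b_{t+1}$. Conclude as in (a).
\end{proof}

\begin{corollary}\label{cor:gap}
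Suppose that $\log|\Theta|\le2^{k-1}$ for an integer $k\ge1$, and let $s'=s+4nk\le T$. Every convex $1$-Lipschitz function $\phi$ determined by $Z^s$ satisfies
\[
\E\phi(\theta)-\E\phi(\hth_{s'})\le2k\R_n+\frac1n\sum_{t=s+1}^{s'}b_t .
\]
\end{corollary}

\begin{proof}
Start from the hint $J=\theta$, for which $\hth_s^J=\theta$ and $\iota\le\log|\Theta|$. Apply Lemma~\ref{lem:halve}(a) on $k-1$ consecutive blocks and Lemma~\ref{lem:halve}(b) on the last one.
\end{proof}

\subsection{From Convex Functions to the Mean}
We now keep a portfolio $\pi_j$ over the candidates in $\Theta$ and update it multiplicatively, once per epoch of $4nk$ rounds.

\begin{proposition}\label{prop:est}
Suppose that $\diam\Theta\le\Delta$ and $\log|\Theta|\le L$, where $L\ge1$. Let $0<\eps\le\Delta$, let $k$ be an integer with $2^{k-1}\ge L\Delta^2/\eps^2$, and let $T=4nk^2$. There is one function $f\colon K_0^T\to\conv\Theta$ such that, for every joint law of $(\theta,Z^T)$,
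\begin{equation}\label{eq:est}
\E\nm{f(Z^T)-\theta}\le2\eps+4k^2\R_n+8k^2\bar b .
\end{equation}
\end{proposition}

\begin{proof}
For a joint law $Q$, we can write
\[
b_t=\sum_{u\in\Theta}\sum_{z^{t-1}}\Bigl\lVert\sum_{z}Q(u,z^{t-1},z)(z-u)\Bigr\rVert ,
\]
which is convex and continuous in $Q$. Hence $\E_Q\nm{f(Z^T)-\theta}-8k^2\bar b$ is concave in $Q$ and convex in $f$. By the minimax theorem, it suffices to construct $f$ for a fixed $Q$.

Put $s_j=4nkj$ and $\gamma_j=2^j\eps/L$, and let $\pi_0$ be uniform on $\Theta$. Suppose that $\pi_j$ is a law on $\Theta$ with full support, determined by $Z^{s_j}$. Define
\[
\phi_j(x)=\min_\rho\bigl\{\nm{x-\bar\rho}+\gamma_jD(\rho\|\pi_j)\bigr\},
\]
where $\rho$ ranges over the laws on $\Theta$. Let $\nm{\cdot}_*$ be the dual norm. The minimax theorem and the Gibbs variational formula give $\phi_j(x)=\max_{\nm{v}_*\le1}g_j(v,x)$, where
\[
g_j(v,x)=\ip vx-\gamma_j\log\sum_{u\in\Theta}\pi_j(u)e^{\ip vu/\gamma_j}.
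\]
In particular, $\phi_j$ is convex and $1$-Lipschitz. At time $s_{j+1}$, choose $v_j$ attaining this maximum at $x=\hth_{s_{j+1}}$, and set
\[
\pi_{j+1}(u)\propto\pi_j(u)e^{\ip{v_j}u/\gamma_j}.
\]
The estimator is $f(Z^T)=\bar\pi_k$.

Let $G_j=\phi_j(\theta)-g_j(v_j,\theta)$. The function $g_j(v_j,\cdot)$ is affine and determined by $Z^{s_{j+1}}$, so
\[
\E G_j=\E\phi_j(\theta)-\E\phi_j(\hth_{s_{j+1}}).
\]
Summing Corollary~\ref{cor:gap} over the $k$ epochs gives
\begin{equation}\label{eq:sumG}
\sum_{j=0}^{k-1}\E G_j\le2k^2\R_n+4k^2\bar b .
\end{equation}

Let $\rho$ attain the minimum defining $\phi_j(\theta)$. By the definition of $\pi_{j+1}$,
\begin{align*}
\gamma_jD(\rho\|\pi_{j+1})
&=\gamma_jD(\rho\|\pi_j)+\ip{v_j}{\theta-\bar\rho}-g_j(v_j,\theta)\\
&\le\phi_j(\theta)-g_j(v_j,\theta)=G_j .
\end{align*}
Use the same $\rho$ in the definition of $\phi_{j+1}(\theta)$. Since $\gamma_{j+1}=2\gamma_j$,
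\begin{equation}\label{eq:rec}
\phi_{j+1}(\theta)\le\nm{\theta-\bar\rho}+2G_j\le\phi_j(\theta)+2G_j .
\end{equation}

At the start, taking $\rho$ to be the point mass at $\theta$ gives $\phi_0(\theta)\le\gamma_0L=\eps$. At the end, \eqref{eq:pinsker} and the AM--GM inequality show that every $\rho$ satisfies
\[
\nm{\bar\rho-\bar\pi_k}\le\gamma_kD(\rho\|\pi_k)+\frac{\Delta^2}{8\gamma_k}
\le\gamma_kD(\rho\|\pi_k)+\eps .
\]
Thus $\nm{\theta-\bar\pi_k}\le\phi_k(\theta)+\eps$. Combining this with \eqref{eq:rec} and \eqref{eq:sumG} proves \eqref{eq:est}.
\end{proof}

\subsection{The Confidence Sequence}\label{sec:cs}
Since \eqref{eq:est} holds for every law, it also holds after conditioning on a failure. This turns it into a tail bound.

\begin{lemma}\label{lem:tail}
Let $f$ be as in Proposition~\ref{prop:est}. Suppose that, for a fixed $u\in\Theta$, the law $P$ of $Z^T$ satisfies $\nm{\E[Z_t\mid Z^{t-1}]-u}\le a$ almost surely for all $t$. Then for any $x>0$, with probability at least $1-e^{-x}$,
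\[
\nm{f(Z^T)-u}\le2\eps+4k^2\R_n+8k^2\Bigl(a+\sqrt{x/(2T)}\Bigr).
\]
\end{lemma}

\begin{proof}
Suppose that the inequality fails on an event of probability greater than $e^{-x}$. Let $\tilde P$ be $P$ conditioned on that event, so $D(\tilde P\|P)<x$. By the chain rule, $D(\tilde P\|P)$ is the sum of the expected divergences between the $T$ pairs of conditional laws. By \eqref{eq:pinsker} and Jensen's inequality, the law $\tilde P$ with $\theta\equiv u$ has $\bar b\le a+\sqrt{x/(2T)}$. This contradicts \eqref{eq:est}, since the inequality fails $\tilde P$-almost surely.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first show that, for each $t\ge1$ and $x\ge1$, some estimator $\hat\mu$ based on $Y^t$ satisfies
\begin{equation}\label{eq:fixed}
\P\Bigl(\nm{\hat\mu-\mu}>C\ell_t^3\R_t+C\ell_t^2\sqrt{x/t}\Bigr)\le2e^{-x}.
\end{equation}
Put $\eps=t^{-1/2}$, so $\eps\le2\R_t$. Round each $Y_i$ measurably to a point $Z_i$ of a finite $\eps$-net $K_0\subset K$. By the tower property, $\nm{\E[Z_i\mid Z^{i-1}]-\mu}\le\eps$. We choose $\Theta$ from the first $\lceil t/2\rceil$ rounded observations, in one of two ways.

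\emph{Case 1: $d\le t\log M$.} Let $p$ be the average of these observations. The dual unit sphere has a $1/2$-net of size at most $5^d$. Apply the Azuma--Hoeffding inequality to $\ip{v}{Y_i-\mu}$ for each $v$ in this net. With probability at least $1-e^{-x}$, we obtain
\[
\nm{p-\mu}\le\eps\bigl(1+2\sqrt{2d+x}\bigr).
\]
If $x\ge d$, then $\hat\mu=p$ already satisfies \eqref{eq:fixed}. Otherwise the right-hand side is at most $5\eps\sqrt d$. Let $\Theta$ be a maximal $\eps$-separated subset of the ball of that radius around $p$. We may take $\Delta=10\eps\sqrt d$ and, by comparing volumes, $L=d\log(1+10\sqrt d)$.

\emph{Case 2: $d>t\log M$.} Let $\Theta$ be the set of averages of $t$ extreme points of $K$, with repetition allowed. Since $\mu$ is the mean of a law on the extreme points, Lemma~\ref{lem:rad}(a) gives a point of $\Theta$ within $\R_t$ of $\mu$. We may take $\Delta=1$ and $L=1+t\log M$.

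In both cases, with probability at least $1-e^{-x}$, some $u\in\Theta$ satisfies $\nm{u-\mu}\le2\R_t$. The condition of Proposition~\ref{prop:est} holds with a deterministic $k\le C\ell_t$.

If $\lfloor t/2\rfloor<4k^2$, then $\ell_t\R_t\ge c$ by Lemma~\ref{lem:rad}(b), and any point of $K$ satisfies \eqref{eq:fixed}. Otherwise, let $n$ be the largest integer with $4nk^2\le\lfloor t/2\rfloor$, and put $T=4nk^2$. Then $T\ge ct$, and Lemma~\ref{lem:rad}(c) gives $\R_n\le Ck\R_t$. Let $\hat\mu$ be $f$ applied to the next $T$ rounded observations. Conditionally on the first $\lceil t/2\rceil$ of them, Lemma~\ref{lem:tail} applies with $a=4\R_t$. This proves \eqref{eq:fixed}.

Finally, apply \eqref{eq:fixed} at each time $2^j$, $j\ge0$, with $x_j=\log(2(j+1)(j+2)/\delta)$. Use the resulting ball as $\Cc_t$ for $2^j\le t<2^{j+1}$. The failure probabilities sum to at most $\delta$. For these $t$, we have $\ell_{2^j}\le\ell_t$, $\R_{2^j}\le\sqrt{12}\,\R_t$, and $x_j\le C(\log(1/\delta)+\log\log3t)$.
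\end{proof}

\begin{corollary}
Let $\mathcal A$ be a class of subsets of an $M$-point set, with VC dimension $V\ge1$. Suppose that $\P(X_t\in A\mid X^{t-1})=p(A)$ for all $t$ and all $A\in\mathcal A$. At level $1-\delta$, all the numbers $p(A)$ can be estimated simultaneously at all times to within
\[
C\log^3(3+t\log M)\sqrt{\frac{V+\log(1/\delta)+\log\log3t}{t}} .
\]
\end{corollary}

\begin{proof}
Take $Y_t=(1\{X_t\in A\})_{A\in\mathcal A}$ with the maximum norm. Then $\R_t\le C\sqrt{V/t}$ by \eqref{eq:vc} in Appendix~\ref{app:tech}.
\end{proof}

Bounds based on sequential complexity involve the Littlestone dimension instead, which can be of order $\log M$ when $V=1$.

\begin{remark}[The role of a constant mean]
Suppose that we drop \eqref{eq:model} and ask for a set covering the average of the conditional means. For a deterministic sequence, this average is the sample mean. Every valid nonrandomized set must then contain $\bar Y_t$, and Proposition~\ref{prop:mean} applies to it. So Theorem~\ref{thm:main} has no analog for that problem.
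\end{remark}

\section{A Price That Cannot Be Avoided}\label{sec:lower}
We now build a process in which two independent draws of an observation would usually reveal the mean, while successive observations only halve its entropy.

\begin{theorem}\label{thm:lower}
For every $T\ge2$ there are a normed space with $\log d\le CT\log T$ and a polytope $K$ of diameter one with $\log\log M\le CT$ such that
\[
\R_n\le C(n^{-1/2}+T^{-1})\quad\text{for all }n ,
\]
and the following holds. For every confidence sequence at level $1-\delta$, some process obeying \eqref{eq:model} has $\diam\Cc_T\ge1/10$ with probability at least $4/5-\delta$.
\end{theorem}

In this example $\diam\Cc_T/\R_T\ge c\sqrt T$, which gives the two ratios stated in the introduction.

\begin{proof}
\emph{The sets.} Let $g$ be the least power of two with $g\ge10T^2$. We build a tree of sets whose root $\Omega$ has $g^{2^T}$ points. A node at depth $s<T$ has $g^{2^{T-s}}$ points. Identify it with the affine plane over the field with $g^{2^{T-s-1}}$ elements, and fix $g$ distinct slopes. Its children are the lines with those slopes. Each point of a node lies on exactly $g$ children, and any other point lies on at most one of those $g$. Nodes at depth $T$ have $g$ points.

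Let $\Sc$ consist of all nodes and all singletons. Two nodes that are not nested descend from distinct lines of one plane, so they share at most one point. Each point lies in at most $3g^T$ members of $\Sc$. Lemma~\ref{lem:embed}, with $\eta=1/g$, gives a normed space and vectors $a_S$, $S\in\Sc$. The dimension satisfies $\log d\le CT\log T$.

\emph{The process.} For $\omega\in\Omega$, put $\mu_\omega=a_{\{\omega\}}$. By \eqref{eq:embed}, these vectors are at mutual distance at least $1-2\eta\ge1/2$. For a node $S\ni\omega$ at depth less than $T$, let $\bar a(S,\omega)$ be the average of $a_{S'}$ over the $g$ children $S'$ of $S$ that contain $\omega$. By \eqref{eq:embed},
\[
\nm{\mu_\omega-\bar a(S,\omega)}\le1/g+2\eta=3/g .
\]
Put $p=1/(10T)$ and
\[
y(S,\omega)=\mu_\omega+\frac{1-p}{p}\bigl(\mu_\omega-\bar a(S,\omega)\bigr).
\]
This point is within $3/T$ of $\mu_\omega$.

Start from $S_0=\Omega$. In round $t\le T$, with probability $1-p$, choose $S_t$ uniformly among the children of $S_{t-1}$ containing $\omega$, and output $Y_t=a_{S_t}$. With probability $p$, output $y(S_{t-1},\omega)$ and \emph{stop}. After stopping, or after round $T$, always output $\mu_\omega$. Since
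\[
(1-p)\,\bar a(S,\omega)+p\,y(S,\omega)=\mu_\omega ,
\]
the process obeys \eqref{eq:model} with mean $\mu_\omega$.

Let $K$ be the convex hull of the points $a_S$ and $y(S,\omega)$. Their number is at most $2|\Sc||\Omega|$, so $\log\log M\le CT$. Each is within $3/T$ of some $a_S$. By convexity, the maximum in \eqref{eq:rad} is attained at these points, so \eqref{eq:embedrad} gives the bound on $\R_n$. Also, $1/2\le\diam K\le5$.

\emph{The obstruction.} Draw $\omega$ uniformly. The process stops within $T$ rounds with probability at most $1/10$. If it does not stop, then $Y^T$ is a function of $S_1,\ldots,S_T$. Given these sets, $\omega$ is uniform on the $g$ points of $S_T$. A set of diameter less than $1/2$ contains at most one $\mu_\omega$. Hence
\[
\P\bigl(\mu_\omega\in\Cc_T,\ \diam\Cc_T<\tfrac12\bigr)\le\frac1{10}+\frac1g\le\frac15 .
\]
So for some $\omega$, we have $\diam\Cc_T\ge1/2$ with probability at least $4/5-\delta$. Rescaling the norm to make $\diam K=1$ completes the proof.
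\end{proof}

\begin{remark}[Tightness of Theorem~\ref{thm:finite}]\label{rem:tight}
In this construction, let $\Pc_\omega$ be the set of laws on the points $a_S$ and $y(S,\omega')$ that have mean $\mu_\omega$. There are $N=|\Omega|$ hypotheses, and $\log\log N$ is of order $T$. For large $T$, choosing the $\mu_\omega$ nearest to the sample mean has error probability at most $1/50$ with a constant number of i.i.d.\ observations. This follows from Lemma~\ref{lem:rad}(a) and Markov's inequality. With $T$ dependent observations, every test has worst-case error probability at least $4/5$.
\end{remark}

\section{Related Work}\label{sec:related}
The gambling approach to bounded means was developed in \citep{WSR,OJ,RB} and extended to vectors in \citep{RW}. Recent work treats matrix means \citep{LT}, tractable outer approximations of portfolio regions \citep{Den}, and bets that exploit the covariance \citep{AMZ}. \citet{RMT} attain the Gaussian ellipsoid asymptotically in fixed dimension. These works address adaptivity, constants and computation, whereas we study the worst-case width in a general norm.

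For smooth norms, the inequality of \citet{Pin} and its empirical version \citep{MTR} give dimension-free confidence balls. In Hilbert space they are sharper than Theorem~\ref{thm:main}. For general norms, the closest results on dependent data are those of \citet{RST} and \citet{RS}, which tie martingale averages to sequential complexity and to regret. That martingales can behave much worse than independent sums is a classical fact of Banach space theory \citep{Pis}. Proposition~\ref{prop:mean} is a finite-dimensional form of the familiar binary-tree example. \citet{LM} study mean estimation in general norms for independent data. We know of no earlier result that attains the independent-data rate under \eqref{eq:model} in general norms, or that separates the two models for all estimators.

For two convex hypotheses, adaptively chosen laws do not change the optimal error exponents \citep{BHLP}. Combining such pairwise tests by a union bound, in the manner of \citet{Bir}, costs a factor $\log N$. Theorem~\ref{thm:finite} reduces the factor over the i.i.d.\ sample size to $\log\log N$.

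Several of our tools are borrowed. Bounding a Bayesian error through the chain rule for information is due to \citet{RVR}. It was combined with minimax duality in \citep{BDKP} and with a compressed learning target in \citep{DVR}. Independent copies of the next observation are the tangent variables of decoupling theory \citep{dlPG}. The update in Proposition~\ref{prop:est} is an entropic proximal step, as in the exponential multiplier method \citep{TB}, and its doubling schedule resembles recursive regularization \citep{AZ}. Lemma~\ref{lem:tail} uses the conditioning argument of \citet{Mar}, and Case~2 in the proof of Theorem~\ref{thm:main} uses Maurey's empirical method. The new steps are the repeated halving of hints in Lemma~\ref{lem:halve}, the passage from convex functions to estimation with only additive losses, and the nested planes of Theorem~\ref{thm:lower}.

\section{Concluding Remarks}\label{sec:concl}
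In every finite-dimensional norm, a constant conditional mean can be estimated almost as accurately as the mean of independent data, uniformly over time. The worst-case loss lies between $(\log d)^{1/2-o(1)}$ and $\log^3d$, and attaining it can require moving away from the sample mean.

We have not determined the exact exponent. Our radius is also a worst-case radius, which does not shrink when the data have small variance. Intersecting our sets with those of a portfolio, each at level $1-\delta/2$, retains the guarantees of both. It remains open whether the rate of Theorem~\ref{thm:main} can be attained in polynomial time, given suitable access to $K$ and the norm.

\appendices
\section{Technical Lemmas}\label{app:tech}
We use three standard facts. The first two can be found in \citep{Ver}.
\begin{enumerate}[label=(F\arabic*)]
\item If a class $\mathcal F$ of $\{0,1\}$-valued functions has VC dimension at most $V$, where $V\ge1$, then any points $x_1,\ldots,x_n$ satisfy
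\begin{equation}\label{eq:vc}
\E\sup_{h\in\mathcal F}\Bigl|\sum_{i=1}^n\sigma_ih(x_i)\Bigr|\le C\sqrt{Vn}.
\end{equation}
\item (Johnson--Lindenstrauss) Given $N\ge2$ Euclidean vectors and $\zeta\in(0,1/2)$, there is a linear map into dimension at most $C\zeta^{-2}\log N$ that changes each inner product $\ip xy$ among them by at most $\zeta|x||y|$.
\item (Khintchine--Kahane \citep{LO}) In any normed space, $\E\nm{\sum_i\sigma_ix_i}^2\le2(\E\nm{\sum_i\sigma_ix_i})^2$.
\end{enumerate}

\begin{proof}[Proof of Lemma~\ref{lem:rad}]
(a) Let $(Y_i')$ be an independent copy of the sample. Jensen's inequality and symmetry give $\E\nm{\bar Y_n-\mu}\le\E\nm{\frac1n\sum_i\sigma_i(Y_i-Y_i')}\le\R_n$.

(b) Repeat one pair at distance one. By (F3), $\E|\sigma_1+\cdots+\sigma_n|\ge\sqrt{n/2}$.

(c) Padding with pairs $y_i=y_i'$ gives the first inequality. For the second, let $q=\lfloor t/n\rfloor\ge t/(2n)$. Repeat each of $n$ optimal pairs $q$ times and pad. The coefficient of a pair is then a uniform sign times an independent magnitude whose mean is at least $\sqrt{q/2}$. Jensen's inequality over the magnitudes gives $t\R_t\ge\sqrt{q/2}\,n\R_n$, which implies the claim.
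\end{proof}

\begin{lemma}\label{lem:embed}
Let $\Sc$ be a family of nonempty subsets of a finite set $\Omega$, $|\Omega|\ge2$. Suppose that any two members are nested or share at most one point, and that each point lies in at most $q$ members. For $\eta\in(0,1/2)$, there are vectors $w_\omega$ and $a_S$ in a normed space of dimension at most $Cq\eta^{-2}\log(q|\Omega|)$ such that $\nm x=\max_\omega|\ip{w_\omega}x|$ and
\begin{equation}\label{eq:embed}
|\ip{w_\omega}{a_S}-1\{\omega\in S\}|\le\eta .
\end{equation}
Moreover, any $S_1,\ldots,S_n\in\Sc$ satisfy
\begin{equation}\label{eq:embedrad}
\E\Bigl\lVert\frac1n\sum_{i=1}^n\sigma_ia_{S_i}\Bigr\rVert\le\frac C{\sqrt n}+\eta .
\end{equation}
\end{lemma}

\begin{proof}
In $\Real^{\Sc}$, consider the basis vectors and the vectors $(1\{\omega\in S\})_{S\in\Sc}$, which have length at most $\sqrt q$. Since $|\Sc|\le q|\Omega|$, (F2) with $\zeta=\eta/\sqrt q$ gives \eqref{eq:embed}. Project the $a_S$ orthogonally onto the span of the $w_\omega$. This preserves \eqref{eq:embed}, and on that span the stated formula defines a norm.

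Next we count the patterns $(1\{\omega\in S_i\})_{i\le n}$ as $\omega$ varies. There are three possibilities for the sets $S_i$ containing $\omega$. There may be none. They may form a chain, whose smallest member determines the pattern. Or two of them may be incomparable, and then those two determine $\omega$. So there are at most $1+n+\binom n2$ patterns, which is less than $8$ for $n=3$. The functions $S\mapsto1\{\omega\in S\}$ thus have VC dimension at most two. Now \eqref{eq:embedrad} follows from \eqref{eq:vc} and \eqref{eq:embed}.
\end{proof}

\section{Deferred Proofs}\label{app:proofs}
\subsection{Proof of Proposition~\ref{prop:iid}}
Choose $2t$ pairs attaining $\R_{2t}$. For uniform signs $\sigma$, select $y_i$ if $\sigma_i=1$ and $y_i'$ otherwise. Sample $t$ indices uniformly with replacement and observe the selected points. Given $\sigma$, the data are i.i.d.; call their mean $\mu_\sigma$.

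Let $U$ be the set of unsampled indices, and obtain $\sigma'$ by flipping the signs in $U$. The pairs $(Y^t,\mu_\sigma)$ and $(Y^t,\mu_{\sigma'})$ have the same law. So with probability at least $1-2\delta$, both means lie in $\Cc_t$, and its diameter is at least
\[
X=\Bigl\lVert\frac1{2t}\sum_{i\in U}\sigma_i(y_i-y_i')\Bigr\rVert .
\]
Every index lies in $U$ with the same probability, which is at least $1/2$. Jensen's inequality and (F3) give $\E X\ge\R_{2t}/2$ and $\E X^2\le2\R_{2t}^2$. By the Cauchy--Schwarz inequality and Lemma~\ref{lem:rad}(c),
\[
\E\diam\Cc_t\ge(\tfrac12-2\sqrt\delta)\R_{2t}\ge\R_t/20 .
\]
This bound is an average over $\sigma$, so it holds for some $\sigma$.

For the second term, fix $y,y'\in K$ at distance one. Let $P_\alpha$ give them masses $\frac12+\alpha$ and $\frac12-\alpha$, where
\[
\alpha=\min\Bigl\{\tfrac14,\sqrt{\log(1/(4\delta))/(6t)}\Bigr\}.
\]
Then $tD(P_0\|P_\alpha)\le\frac83\alpha^2t<\frac12\log\frac1{4\delta}$. The event $\{\bar P_\alpha\notin\Cc_t\}$ has probability at most $\delta$ under $P_\alpha$. By data processing, it has probability less than $1/2$ under $P_0$. Hence $\E\diam\Cc_t\ge(\frac12-\delta)\alpha$ under $P_0$. Taking the larger of the two bounds proves the claim. \hfill$\square$

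\subsection{Proof of Proposition~\ref{prop:mean}}
Let $\Omega=\{0,1\}^T$, and let $\Sc$ be the binary tree of sets obtained by fixing a prefix. Apply Lemma~\ref{lem:embed} with $q=T+1$ and $\eta=1/(4\sqrt T)$. The dimension is at most $CT^3$. Let $K$ be the convex hull of the vectors $a_S-a_{S'}$ over ordered pairs of siblings $S,S'$. Then $1\le\diam K\le3$, and \eqref{eq:embedrad} gives $\R_T\le C/\sqrt T$.

Start from $S_0=\Omega$. For $t\le T$, choose a child $S_t$ of $S_{t-1}$ uniformly, let $S_t'$ be its sibling, and output $Y_t=a_{S_t}-a_{S_t'}$. Output zero afterwards. This process obeys \eqref{eq:model} with $\mu=0$. If $S_T=\{\omega\}$, then $\ip{w_\omega}{Y_t}\ge1-2\eta\ge1/2$ for every $t\le T$. So $\nm{\bar Y_T}\ge1/2$, and rescaling to $\diam K=1$ gives the claim. \hfill$\square$

\end{document}
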